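\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Gen}{\operatorname{\mathsf{Gen}}}
\newcommand{\mods}{\operatorname{\mathsf{mod}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\Orb}{\operatorname{\mathsf{Orb}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\newcommand{\La}{\Lambda}
\newcommand{\B}{\mathrm{B}}
\newcommand{\CB}{\mathrm{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Tcal}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
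\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Mutation orbits of $\tau$-exceptional sequences]{Mutation orbits of $\tau$-exceptional sequences over arbitrary finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mutation of complete $\tau$-exceptional sequences is known to be transitive for Nakayama algebras and, more generally, for $\tau$-tilting finite algebras. We prove that it is transitive for every finite-dimensional algebra whose $\tau$-tilting exchange graph is connected. In general, the number of mutation orbits is at most the number of components of this graph. Equality is known in rank two, and we show that it can fail in every higher rank. As applications we obtain transitivity for gentle, skew-gentle and cluster-tilted algebras, and for all connected special biserial algebras of rank different from two.
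\end{abstract}

\maketitle

\section{Introduction}

Crawley-Boevey \cite{CB} and Ringel \cite{Rin} proved that any two complete exceptional sequences over a hereditary algebra are related by mutations. For an arbitrary finite-dimensional algebra $\La$, Buan and Marsh \cite{BM21} used $\tau$-tilting theory \cite{AIR} to define $\tau$-exceptional sequences, and Buan, Hanson and Marsh \cite{BHM24} extended the classical mutation to them. This raises the question of how far the theorem of Crawley-Boevey and Ringel remains valid.

Buan, Kaipel and Terland \cite[Thm.~1.2]{BKT} proved transitivity for Nakayama algebras. Buan, Hanson and Marsh \cite{BHM25} then proved it for all $\tau$-tilting finite algebras, and Nonis \cite{Non} treated acyclic quivers over local algebras. Transitivity can fail, however. Consider the \emph{exchange graph} of $\La$, whose vertices are the $\tau$-tilting pairs and whose edges are their mutations in the sense of \cite{AIR}. For algebras of rank two, the number of mutation orbits of complete $\tau$-exceptional sequences equals the number of components of this graph \cite[Thm.~0.6]{BHM24}, and the graph need not be connected \cite{Ter}. Our first main result compares the two numbers without any assumption on the algebra.

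\begin{theorem}[Theorem~\ref{thm:bound}]\label{thm:A}
For every finite-dimensional algebra, the number of mutation orbits of complete $\tau$-exceptional sequences is at most the number of connected components of the exchange graph. In particular, mutation is transitive whenever the exchange graph is connected.
\end{theorem}

A finite exchange graph is connected, so Theorem~\ref{thm:A} contains the transitivity theorems for complete sequences in \cite{BKT,BHM25}. It requires no connectivity assumption on the $\tau$-tilting reductions of $\La$, and no assumption that all sequences are mutable.

One might expect equality in Theorem~\ref{thm:A}, but rank two is special in this respect. Define the \emph{extended exchange graph} by joining the Bongartz and co-Bongartz completions of every $\tau$-rigid pair, whether or not it is almost complete. In other words, several summands may be mutated at once. For instance, the zero pair gives an edge between $(\La,0)$ and $(0,\La)$.

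\begin{theorem}[Theorem~\ref{thm:extended}]\label{thm:B}
Suppose that the extended exchange graph of $\La$ is connected. Then there are exactly $2^d$ mutation orbits of complete $\tau$-exceptional sequences, where $d$ is the number of blocks of $\La$ which have rank two and a disconnected exchange graph.

In particular, mutation is transitive if $\La$ is connected of rank different from two and every $\tau$-tilting pair can be reached by mutations from $(\La,0)$ or from $(0,\La)$.
\end{theorem}

Together with known results on exchange graphs, these theorems settle the question for several classes which contain $\tau$-tilting infinite algebras, see Corollary~\ref{cor:classes}. For example, by a theorem of Asai \cite{Asa}, Theorem~\ref{thm:B} applies to all special biserial algebras. The next result shows that the converse of the last assertion of Theorem~\ref{thm:A} is false, and that the hypothesis of Theorem~\ref{thm:B} cannot be dropped.

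\begin{theorem}[Example~\ref{ex:brauer} and Proposition~\ref{prop:nontransitive}]\label{thm:C}
For every $n\geq 3$ there exist
\begin{enumerate}
\item a connected algebra of rank $n$ with a disconnected exchange graph for which mutation is transitive;
\item a connected algebra of rank $n$ with a maximal green sequence for which mutation is not transitive.
\end{enumerate}
\end{theorem}

We do not obtain a necessary and sufficient condition for transitivity over all algebras. In particular, we do not know whether transitivity forces the extended exchange graph to be connected.

The outline of our argument is that of \cite[Sec.~5]{BKT}: first compare the orderings of one $\tau$-tilting object, then move along the exchange graph. Instead of the TF-orders used there, we allow all orderings of $\tau$-rigid pairs, as in the symmetric group action of \cite{BM23}. The new difficulty is that transposing two neighbouring summands may change the orbit. We show that this happens only if the whole component of the exchange graph splits as a product, one factor of which comes from an algebra $e\La e$ of rank two. Each such factor at most doubles the number of orbits meeting the component, and it also produces a second component.

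Section~\ref{sec:background} collects the results we use. Section~\ref{sec:transpose} shows that most transpositions preserve the orbit, and Section~\ref{sec:projective} analyses the remaining ones. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:transitive}. Section~\ref{sec:examples} contains the applications and the proof of Theorem~\ref{thm:C}.

\section{Background}\label{sec:background}

Let $\La$ be a basic finite-dimensional algebra over a field $K$, with indecomposable projective modules $P_1,\dots,P_n$. The number $n$ is the \emph{rank} of $\La$. Objects are considered up to isomorphism.

\subsection{$\tau$-tilting theory}
A \emph{$\tau$-rigid pair} $U=(M,P)$ consists of a module $M$ and a projective module $P$ with $\Hom(M,\tau M)=0=\Hom(P,M)$. It is \emph{$\tau$-tilting} if it has $n$ indecomposable summands. All pairs are basic, so the statement that $U\oplus V$ is $\tau$-rigid includes that $U$ and $V$ have no common summand.

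As in \cite[Sec.~3]{AIR}, we identify $(M,P)$ with the direct sum of $P[1]$ and a minimal projective presentation of $M$. The $\tau$-rigid pairs are then the basic two-term complexes $U\in K^b(\proj\La)$ with $\Hom(U,U[1])=0$, and morphisms between pairs are taken in this category. We call $P[1]$ a \emph{shifted projective}. The terms of $U$ in degrees $-1$ and $0$ have no common summand, and the classes of the indecomposable summands of $U$ in $K_0(\proj\La)$ are linearly independent \cite[Prop.~2.5, Thm.~5.1]{AIR}.

The $\tau$-tilting pairs are ordered by setting $T\geq T'$ if $\Hom(T,T'[1])=0$. Among those having $U=(M,P)$ as a summand there is a greatest, the \emph{Bongartz completion} $\B(U)$, and a least, the \emph{co-Bongartz completion} $\CB(U)$. They correspond to the torsion classes
\[
\Tcal^+(U)={}^\perp\tau M\cap P^\perp\qquad\text{and}\qquad \Tcal^-(U)=\Gen M,
\]
see \cite[Sec.~4]{DIRRT}. If $U$ has $n-1$ summands, then these are its only two completions \cite[Thm.~2.18]{AIR}, and they form an edge of the exchange graph. In the extended exchange graph we join $\B(U)$ and $\CB(U)$ for every $U$ with fewer than $n$ summands. In both cases we speak of the \emph{edge at $U$}.

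The \emph{$\tau$-perpendicular category} of $U$ is
\[
J(U)=M^\perp\cap{}^\perp\tau M\cap P^\perp=\{N\in\mods\La\mid \Hom_{D^b(\mods \La)}(U,N[i])=0\text{ for all }i\}.
\]
It depends only on the thick subcategory generated by $U$, and $J(U\oplus V)=J(U)\cap J(V)$. It is equivalent to the module category of an algebra of rank $n-|U|$, where $|U|$ is the number of indecomposable summands of $U$ \cite{Jas}, \cite[Thm.~4.12]{DIRRT}.

We use the following standard facts. In them $X$ is indecomposable, $X\oplus U$ is $\tau$-rigid, and $X\in T$ means that $X$ is a summand of $T$.

\begin{enumerate}[label=(F\arabic*),leftmargin=1.2cm]
\item\label{F:E} There is an additive bijection $E_U$ from the pairs $V$ such that $V\oplus U$ is $\tau$-rigid to the $\tau$-rigid pairs of $J(U)$. It induces an order isomorphism from the completions of $U$ to the $\tau$-tilting pairs of $J(U)$. It satisfies $J_{J(U)}(E_UV)=J(V\oplus U)$ and $E_{V\oplus U}=E^{J(U)}_{E_UV}\circ E_U$. Moreover, $E_UX$ is projective in $J(U)$ if and only if $X\in\B(U)$, and it is a shifted projective if and only if $X\in\CB(U)$. See \cite[Sec.~5]{BM21}, \cite[Thms.~6.4 and 6.12]{BH} and \cite[Sec.~3.1]{BKT}.

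\item\label{F:mono} We have $X\in\B(U)$ if and only if $\Tcal^+(U)\subseteq\Tcal^+(X)$, and $X\in\CB(U)$ if and only if $\Tcal^-(X)\subseteq\Tcal^-(U)$. Indeed, these conditions say that $\B(U)=\B(X\oplus U)$ and $\CB(U)=\CB(X\oplus U)$, respectively. Hence each condition persists when $U$ is enlarged, and the first always holds if $X$ is projective. By \ref{F:E} they exclude each other.

\item\label{F:V} For $X\in\B(U)$, let $X^U$ be the cone of a minimal left $\add U$-approximation of $X$. Then $X\mapsto X^U$ is a bijection from the indecomposable summands of $\B(U)/U$ to those of $\CB(U)/U$. It is the inverse of the $V$-map, see \cite[Sec.~4]{BM21} and \cite[Sec.~3.1]{BKT}.

\item\label{F:local} A completion $T$ of $U$ equals $\B(U)$, respectively $\CB(U)$, if and only if all mutations of $T$ at indecomposable summands of $T/U$ are smaller, respectively greater, than $T$. This is \cite[Thm.~2.35]{AIR} applied in $J(U)$.

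\item\label{F:dual} The duality $U\mapsto U^\dagger=\Hom_\La(U,\La)[1]$ identifies the $\tau$-rigid pairs over $\La$ and over $\La^{\mathrm{op}}$. It reverses the order, and it exchanges projectives and shifted projectives \cite[Thm.~2.14, Prop.~2.27]{AIR}. The second description of $J$ shows that $J(U^\dagger)$ consists of the $K$-duals of the modules in $J(U)$.
\end{enumerate}

\subsection{$\tau$-exceptional sequences and ordered $\tau$-rigid pairs}
A sequence $(M_1,\dots,M_t)$ of indecomposable modules is \emph{$\tau$-exceptional} if $M_t$ is $\tau$-rigid and $(M_1,\dots,M_{t-1})$ is $\tau$-exceptional in $J(M_t)$. It is \emph{complete} if $t=n$. Its $\tau$-perpendicular category is obtained by iterating $J$ from right to left. In a \emph{signed} $\tau$-exceptional sequence, any term $M_i$ which is projective in $J(M_{i+1},\dots,M_t)$ may be replaced by $M_i[1]$.

An \emph{ordered} $\tau$-rigid pair is a list $T=(T_1,\dots,T_t)$ of the indecomposable summands of a $\tau$-rigid pair. We write $(L,V)$ for the concatenation of two lists and $T_{>i}$, $T_{\geq i}$ for the final segments of $T$. The same symbol is used for a list and for its direct sum. By \cite[Thm.~5.4]{BM21} and \ref{F:E}, the map
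\[
\Psi(T)=(E_{T_{>1}}T_1,\,E_{T_{>2}}T_2,\,\dots,\,T_t)
\]
is a bijection from ordered $\tau$-rigid pairs to signed $\tau$-exceptional sequences. Let $\Phi(T)$ be the $\tau$-exceptional sequence obtained from $\Psi(T)$ by forgetting the shifts. An indecomposable $\tau$-rigid module is determined by its $\tau$-perpendicular category \cite[Prop.~6.15]{BH}. Therefore
\begin{equation}\label{eq:chain}
\text{the $i$-th term of $\Phi(T)$ is determined by $J(T_{\geq i})$ and $J(T_{>i})$.}
\end{equation}

Left mutation $\varphi$ is a partially defined injective map on $\tau$-exceptional sequences of length two, and right mutation is its inverse. It preserves the $\tau$-perpendicular category \cite[Sec.~4]{BHM24}. The sequence $(M,N)$ is \emph{left regular} if $N$ is projective or $N\notin\B(E_N^{-1}M)$. In this case $\varphi(M,N)$ is defined, and \cite[Def.-Prop.~4.3]{BHM24} reads as follows. Put $N_+=N[1]$ if $N$ is projective and $N_+=N$ otherwise. Then
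\begin{equation}\label{eq:regular}
\varphi(M,N)=\Phi(Y,X),\qquad\text{where }(X,Y)=\Psi^{-1}(M,N_+).
\end{equation}
Otherwise, $\varphi(M,N)$ is defined when the smallest torsion class containing $J(M,N)$ is functorially finite, and it is then constructed from the non-split Ext-projectives of that class.

For a longer sequence, $\varphi_i$ applies $\varphi$ to $(M_i,M_{i+1})$ inside $J(M_{i+2},\dots,M_t)$ and fixes all other terms. The \emph{mutation orbits} are the classes of the equivalence relation generated by these operations, wherever they are defined. Mutation is \emph{transitive} if the complete sequences form a single orbit.

\section{Mutation of $\tau$-exceptional sequences and transpositions of summands}\label{sec:transpose}

For ordered $\tau$-rigid pairs of the same length, write $T\sim T'$ if $\Phi(T)$ and $\Phi(T')$ lie in the same mutation orbit. In this section we establish three rules for this relation.

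\begin{lemma}\label{lem:extreme}
Let $U$ be a $\tau$-rigid pair. If $X\in\CB(U/X)$ for every indecomposable summand $X$ of $U$, then $U$ is a shifted projective. If $X\in\B(U/X)$ for every such $X$, then $U$ is projective.
\end{lemma}

\begin{proof}
Write $U=(M,P)$. In the first case, \ref{F:mono} shows that each indecomposable summand of $M$ is generated by the others. Thus $M=(\rad\End M)M$, and so $M=0$. The second case follows by \ref{F:dual}.
\end{proof}

Rule (R3) below should be compared with the results on transposing TF-orders in \cite[Lem.~5.1]{BKT} and \cite[Sec.~2]{BHM25}, whose proofs use $\tau$-tilting finiteness.

\begin{proposition}\label{prop:rules}
The relation $\sim$ satisfies the following rules.
\begin{enumerate}[label=\upshape(R\arabic*),leftmargin=1.2cm]
\item If $J(T_{\geq i})=J(T'_{\geq i})$ for all $i$, then $T\sim T'$. This applies in particular if $T_{\geq i}$ and $T'_{\geq i}$ generate the same thick subcategory for all $i$.
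\item If $U\sim U'$ and both $(L,U)$ and $(L,U')$ are ordered $\tau$-rigid pairs, then $(L,U)\sim(L,U')$.
\item If $(L,X,Y,V)$ is an ordered $\tau$-rigid pair in which the indecomposables $X,Y$ are neither both projective nor both shifted projective, then $(L,X,Y,V)\sim(L,Y,X,V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (R1) we have $\Phi(T)=\Phi(T')$ by \eqref{eq:chain}. In (R2) we have $J(U)=J(U')$, so the first $|L|$ terms of $\Phi(L,U)$ and $\Phi(L,U')$ agree by \eqref{eq:chain}. The mutations leading from $\Phi(U)$ to $\Phi(U')$ neither depend on these terms nor change them.

We prove (R3) first for empty $L$ and $V$. Suppose that
\begin{equation}\label{eq:ready}
X\notin\CB(Y)\quad\text{and}\quad Y\notin\B(X).
\end{equation}
Then $E_YX$ is a module and $Y$ is not projective. Hence $\Psi(X,Y)=(M,N_+)$, where $(M,N)=\Phi(X,Y)$. Either $N$ is projective, or $N=Y\notin\B(X)=\B(E_N^{-1}M)$. So $(M,N)$ is left regular, and \eqref{eq:regular} gives $(X,Y)\sim(Y,X)$. The same conclusion follows if \eqref{eq:ready} holds with $X$ and $Y$ exchanged. If both versions fail, then by \ref{F:mono} either $X\in\CB(Y)$ and $Y\in\CB(X)$, or $X\in\B(Y)$ and $Y\in\B(X)$. Both possibilities are excluded by Lemma~\ref{lem:extreme}.

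Applying this case in $J(V)$ and using \ref{F:E} and (R2), we find for every ordered $\tau$-rigid pair that
\begin{equation}\label{eq:relative}
(L,X,Y,V)\sim(L,Y,X,V)\quad\text{unless $X,Y\in\B(V)$ or $X,Y\in\CB(V)$.}
\end{equation}

We now prove (R3) by induction on the length of $T=(L,X,Y,V)$. Call an indecomposable summand $Z$ of $T$ \emph{green} if $Z\in\B(T/Z)$ and \emph{red} if $Z\in\CB(T/Z)$. A summand has at most one colour. By \eqref{eq:relative} and \ref{F:mono}, two neighbours in any ordering of $T$ can be transposed without changing the class, unless they have the same colour. We may therefore assume that $X$ and $Y$ have the same colour.

Let $U$ be the sublist of all summands of this colour, and let $W$ be the complementary sublist. By Lemma~\ref{lem:extreme} and the assumption on $X$ and $Y$, the list $W$ is not empty. Let $U'$ be obtained from $U$ by transposing $X$ and $Y$. Then $U\sim U'$ by induction, and hence
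\[
T\sim(W,U)\sim(W,U')\sim(L,Y,X,V).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:dual}
The arguments of the next section apply to any equivalence relation satisfying (R1)--(R3). By \ref{F:dual}, transporting such a relation along $\dagger$ gives a relation of the same kind for $\La^{\mathrm{op}}$. We may therefore use the duals of the statements proved there.
\end{remark}

\section{Transpositions of projective summands}\label{sec:projective}

We say that two neighbouring terms of an ordered $\tau$-rigid pair are \emph{locked} if transposing them changes the $\sim$-class. By (R3), locked terms are both projective or both shifted projective. By (R2), they remain locked after all terms to their left have been deleted. Our aim is to show that locked terms split off from the other summands.

\begin{lemma}\label{lem:transport}
Suppose that $P_a$ and $P_b$ are locked in $(P_a,P_b,V)$.
\begin{enumerate}[label=\upshape(\alph*)]
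\item Both $P_a^V$ and $P_b^V$ are shifted projectives.
\item If $V$ is indecomposable and $\Hom(P_a,V)\neq0$, then $V$ is the cone of a nonzero map $P_c\to P_a$ with $c\notin\{a,b\}$, and $P_a^V=P_c[1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{F:mono} we have $P_a,P_b\in\B(V)$. By \ref{F:V} and (R1) we have $(P_a,P_b,V)\sim(P_a^V,P_b^V,V)$, and likewise with $a$ and $b$ exchanged. So $P_a^V$ and $P_b^V$ are locked. They lie in $\CB(V)/V$ and thus are not projective, which proves (a).

In (b) we get a triangle $P_c\to P_a\to V^{\oplus r}\to P_c[1]$ with $r\geq1$, and so $r[V]=[P_a]-[P_c]$. Since $[V]$, $[P_a]$ and $[P_b]$ are linearly independent, $c\notin\{a,b\}$, and then $r=1$. The map $P_c\to P_a$ is nonzero because $V$ is indecomposable.
\end{proof}

\subsection{Ordered projective modules}
Call two distinct indecomposable projectives \emph{linked} if there is a nonzero map between them in at least one direction.

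\begin{lemma}\label{lem:linked}
Let $T=(L,P_a,P_b,V)$ be an ordered projective module in which $P_a$ and $P_b$ are locked.
\begin{enumerate}[label=\upshape(\alph*)]
\item Neither $P_a$ nor $P_b$ is linked to a term of $V$.
\item Both $\Hom(P_a,P_b)$ and $\Hom(P_b,P_a)$ are nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $L$ is empty, and the roles of $a$ and $b$ are symmetric. The minimal left $\add V$-approximation $P_a\to V'$ is a radical map, and its cone is a shifted projective by Lemma~\ref{lem:transport}. Hence $V'=0$, that is, $\Hom(P_a,V)=0$. By (R1), the terms $P_a[1]$ and $P_b[1]$ are locked in $T[1]$, so the dual argument gives $\Hom(V,P_a)=0$. This proves (a).

If $\Hom(P_a,P_b)=0$, then $P_a[1]\oplus P_b\oplus V$ is $\tau$-rigid by (a). Now (R1) and (R3) give the contradiction
\[
(P_a,P_b,V)\sim(P_a[1],P_b,V)\sim(P_b,P_a[1],V)\sim(P_b,P_a,V).\qedhere
\]
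\end{proof}

The next lemma is the reason why rank two behaves differently from all higher ranks.

\begin{lemma}\label{lem:three}
Let $P_a,P_b,P_c$ be distinct indecomposable projectives, each linked to at least one of the other two. Then all six orderings of $P_a\oplus P_b\oplus P_c$ are equivalent.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:linked}(a), the class of an ordering depends only on its last term. Write $o(i)$ for the class of the orderings ending in $P_i$. Suppose that the three classes are not all equal. After renaming, $o(b)$ differs from both $o(a)$ and $o(c)$. Lemma~\ref{lem:linked}(b) then gives $\Hom(P_b,P_a)\neq0$ and $\Hom(P_c,P_b)\neq0$.

Let $f\colon P_c\to R$ be a minimal left $\add(P_a\oplus P_b)$-approximation and let $X$ be its cone. Since $R\neq0$, the object $X$ is neither projective nor shifted projective. For $\{i,j\}=\{a,b\}$, we obtain from \ref{F:V}, (R3) and (R1) that
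\[
(P_j,P_i,X)\sim(X,P_j,P_i)\sim(P_c,P_j,P_i),
\]
so $(P_j,P_i,X)$ has class $o(i)$. Thus $P_a$ and $P_b$ are locked in $(P_a,P_b,X)$.

Choose $i$ such that $P_i$ is a summand of $R$. Then $\Hom(P_i,X)\neq0$, and Lemma~\ref{lem:transport}(b) gives $R=P_i$ and $P_i^X=P_c[1]$. As $R\neq P_j$, the same lemma gives $\Hom(P_j,X)=0$, and so $P_j^X=P_j[1]$. Using (R1), (R3) and (R1) in turn, we get
\[
(P_j,P_i,X)\sim(P_j[1],P_c[1],X)\sim(X,P_j[1],P_c[1])\sim(P_i,P_j,P_c).
\]
Hence $o(i)=o(c)$, which forces $i=a$ and $j=b$. So $f$ is a map $P_c\to P_a$, and the vanishing of $\Hom(P_b,X)$ means that
\[
\Hom(P_b,P_a)=f\circ\Hom(P_b,P_c).
\]
Our assumption is symmetric in $a$ and $c$. So there is also a map $g\colon P_a\to P_c$ with $\Hom(P_b,P_c)=g\circ\Hom(P_b,P_a)$. Since $fg$ is a nilpotent endomorphism of $P_a$, we conclude that $\Hom(P_b,P_a)=0$, a contradiction.
\end{proof}

\subsection{Arbitrary ordered $\tau$-rigid pairs}

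\begin{definition}
A $\tau$-rigid pair $U$ is \emph{separated} from a basic projective module $Q$ if both $U\oplus Q$ and $U\oplus Q[1]$ are $\tau$-rigid. Equivalently, $\Hom(U,Q[1])=0=\Hom(Q,U)$.
\end{definition}

\begin{proposition}\label{prop:split}
Let $X$ and $Y$ be locked in an ordered $\tau$-rigid pair $T$. Then $X\oplus Y=Q[\varepsilon]$ for a projective module $Q$ and some $\varepsilon\in\{0,1\}$. There are nonzero maps $X\to Y$ and $Y\to X$, and $T/(X\oplus Y)$ is separated from $Q$.
\end{proposition}

\begin{proof}
By (R3) and Remark~\ref{rem:dual}, we may assume that $X=P_a$ and $Y=P_b$. Every rearrangement below is valid for both orders of these two terms, so they stay locked.

By (R3) we may move all non-projective terms to the left. Then $P_a$ and $P_b$ are locked in the projective final segment, and we apply Lemma~\ref{lem:linked} to this segment. Part (b) gives nonzero maps in both directions. By part (a), $P_a$ and $P_b$ are not linked to any term on their right, so by part (b) they can be moved past all such terms. We may thus assume that
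\[
T=(N,L,P_a,P_b),
\]
where $L$ is projective and $N$ has no projective term. It remains to show that $\Hom(Q,L)=0=\Hom(Q,N)$, where $Q=P_a\oplus P_b$.

Suppose that a term $P_c$ of $L$ is linked to $P_a$ or $P_b$. By Lemma~\ref{lem:linked}(a), it can be moved to the right end of $L$. Then $P_a$ and $P_b$ are locked in $(P_c,P_a,P_b)$, contrary to Lemma~\ref{lem:three}.

Suppose that a term $Z$ of $N$ satisfies, say, $\Hom(P_a,Z)\neq0$. Then $Z$ is neither projective nor shifted projective, so by (R3) it can be moved to any position. Hence $P_a$ and $P_b$ are locked both in $(P_a,P_b,Z)$ and in $(Z,P_a,P_b)$. By Lemma~\ref{lem:transport}(b), $Z$ is the cone of a nonzero map $P_c\to P_a$ with $c\notin\{a,b\}$. Now (R1) and Lemma~\ref{lem:three} give the contradiction
\[
(Z,P_a,P_b)\sim(P_c,P_a,P_b)\sim(P_c,P_b,P_a)\sim(Z,P_b,P_a).\qedhere
\]
\end{proof}

\section{Transitivity of mutation}\label{sec:transitive}

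For a $\tau$-tilting pair $T$, let $\Orb(T)$ be the set of mutation orbits obtained by applying $\Phi$ to the orderings of $T$. For a set $\Ccal$ of $\tau$-tilting pairs, put $\Orb(\Ccal)=\bigcup_{T\in\Ccal}\Orb(T)$. We will describe this set when $\Ccal$ is a component of the exchange graph. We first treat the factors of rank two which occur in the description.

For $Q=P_a\oplus P_b$, let $\Scal(Q)$ be the set of $\tau$-tilting pairs of $\End(Q)^{\mathrm{op}}$, viewed as complexes in $K^b(\add Q)\subseteq K^b(\proj\La)$. We equip it with its exchange graph. Each $S\in\Scal(Q)$ generates the same thick subcategory as $Q$. If $V$ is separated from $Q$, then $S\oplus V$ is $\tau$-rigid, because $S$ is the cone of a map in $\add Q$.

\begin{lemma}\label{lem:ranktwo}
Let $V$ be an ordered $\tau$-rigid pair separated from $Q=P_a\oplus P_b$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $X\oplus Y\in\Scal(Q)$ lies in the component of $Q$ or of $Q[1]$, then $(X,Y,V)$ is equivalent to $(P_a,P_b,V)$ or to $(P_b,P_a,V)$.
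\item If $Q$ and $Q[1]$ lie in the same component of $\Scal(Q)$, then $(P_a,P_b,V)\sim(P_b,P_a,V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X\oplus Y\in\Scal(Q)$, the class of $(X,Y,V)$ depends only on $Y$ by (R1). Denote it by $o(Y)$. Again by (R1), $o(P_i)=o(P_i[1])$ for $i\in\{a,b\}$. By (R3), $o(X)=o(Y)$ unless $X\oplus Y$ is $Q$ or $Q[1]$. Part (a) follows by walking along a shortest path to $\{Q,Q[1]\}$.

For (b), take a shortest path $Q=S^0,S^1,\dots,S^m=Q[1]$. Then $m\geq2$, and we may assume that $P_a\in S^1$. For $0<l<m$, the two terms of the complex $S^l$ are nonzero and have no common summand. So $S^l$ has the form $P_b^s\to P_a^r$ or the form $P_a^s\to P_b^r$. Neighbours share a summand and therefore have the same form, which for $S^1$ is the first. Consequently the summand shared by $S^{m-1}$ and $Q[1]$ is $P_b[1]$, and $o(P_a)=o(P_b[1])=o(P_b)$.
\end{proof}

A summand $X\oplus Y$ of a $\tau$-tilting pair $T$ is a \emph{lock} of $T$ if $X$ and $Y$ are locked in some ordering of $T$.

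\begin{lemma}\label{lem:locks}
Let $T$ be a $\tau$-tilting pair with exactly $k$ locks. Then
\[
T=Q_1[\varepsilon_1]\oplus\dots\oplus Q_k[\varepsilon_k]\oplus U,
\]
where the $Q_i$ are projective and the $Q_i[\varepsilon_i]$ are the locks. Moreover, the following hold.
\begin{enumerate}[label=\upshape(\alph*)]
\item The class of an ordering of $T$ depends only on the orders it induces on the locks. In particular, $|\Orb(T)|\leq2^k$.
\item For each $\delta\in\{0,1\}^k$, the pair $T^\delta=Q_1[\delta_1]\oplus\dots\oplus Q_k[\delta_k]\oplus U$ is $\tau$-tilting, and $\Orb(T^\delta)=\Orb(T)$.
\item For any $S_i\in\Scal(Q_i)$, the pair $T'=S_1\oplus\dots\oplus S_k\oplus U$ is $\tau$-tilting, and $T'/S_i$ is separated from $Q_i$. If each $S_i$ lies in the component of $Q_i[\varepsilon_i]$, then $\Orb(T')\subseteq\Orb(T)$.
\item The vertices $Q_i$ and $Q_i[1]$ lie in different components of $\Scal(Q_i)$.
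\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation. Let $X$ be a summand of some $S\in\Scal(Q)$, and let $Y$ be separated from $Q$. Then
\begin{equation}\label{eq:cross}
\text{$X$ and $Y$ are not locked in any ordered $\tau$-rigid pair.}
\end{equation}
Indeed, if both are projective then $\Hom(X,Y)=0$, and if both are shifted projective then $\Hom(Y,X)=0$. So \eqref{eq:cross} follows from Proposition~\ref{prop:split}. Together with that proposition, it shows that distinct locks have no common summand, which gives the decomposition of $T$.

(a) Two orderings are related by transpositions of neighbours, each of which exchanges two summands on whose order they disagree. If the orderings agree on the locks, then none of these transpositions changes the class.

(b) By Proposition~\ref{prop:split}, replacing a lock $Q_i[\varepsilon_i]$ with $Q_i[1-\varepsilon_i]$ gives a $\tau$-tilting pair. Corresponding orderings of the two pairs are equivalent by (R1). So the two pairs have the same orbits and corresponding locks, and we can iterate.

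(c) By (b), $U$ is separated from every $Q_i$, and $\Hom(Q_i,Q_j)=0$ for $i\neq j$. This gives the first assertion. In any ordering of $T'$, the two summands of $S_i$ can be moved to the left end by \eqref{eq:cross}. By Lemma~\ref{lem:ranktwo}(a) and (R1), they can then be replaced with an ordering of $Q_i[\varepsilon_i]$. Doing this for each $i$ produces an equivalent ordering of $T$.

(d) Choose an ordering of $T$ in which the summands of $Q_i[\varepsilon_i]$ are locked. By \eqref{eq:cross}, we may assume that they are the first two terms. Now apply Lemma~\ref{lem:ranktwo}(b) and (R1).
\end{proof}

The decomposition of Lemma~\ref{lem:locks} spreads over a whole component, provided that the number of locks is as large as possible.

\begin{proposition}\label{prop:component}
Let $\Ccal$ be a component of the exchange graph or of the extended exchange graph. Choose $T\in\Ccal$ with the largest number $k$ of locks, and use the notation of Lemma~\ref{lem:locks}.
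\begin{enumerate}[label=\upshape(\alph*)]
\item Every $T'\in\Ccal$ has the form $S_1\oplus\dots\oplus S_k\oplus U'$, where $S_i\in\Scal(Q_i)$ and $T'/S_i$ is separated from $Q_i$.
\item If $k=0$, then $|\Orb(\Ccal)|=1$.
\item If $\Ccal$ is a component of the exchange graph, then $\Orb(\Ccal)=\Orb(T)$, and the $2^k$ pairs $T^\delta$ lie in pairwise different components.
\end{enumerate}
\end{proposition}

\begin{proof}
All edges are taken in the graph under consideration. Put $R=\bigoplus_iQ_i[\varepsilon_i]$. Let $\Ucal$ be the set of those $U'$ for which $R\oplus U'$ can be reached from $T$ along edges at pairs $V$ having $R$ as a summand.

We claim that for every $U'\in\Ucal$, the locks of $R\oplus U'$ are exactly the $Q_i[\varepsilon_i]$, and $\Orb(R\oplus U')=\Orb(T)$. Suppose that this holds for one end $T_1$ of the edge at such a pair $V$, and let $T_2$ be the other end. Fix an ordering of $V$ in which the two summands of each $Q_i[\varepsilon_i]$ are neighbours. Let $V_\gamma$, for $\gamma\in\{0,1\}^k$, be the orderings obtained by transposing some of these $k$ couples. By \ref{F:V} and (R1), there are orderings $L_1$ of $T_1/V$ and $L_2$ of $T_2/V$ with
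\[
(L_1,V_\gamma)\sim(L_2,V_\gamma)\qquad\text{for all }\gamma.
\]
By Lemma~\ref{lem:locks}(a), the left-hand sides represent all of $\Orb(T_1)$, and their class, as a function of $\gamma$, depends on every coordinate. Hence every $Q_i[\varepsilon_i]$ is a lock of $T_2$. By the maximality of $k$ there are no further locks, so the right-hand sides represent all of $\Orb(T_2)$. This proves the claim. If $k=0$, then $\Ucal=\Ccal$, and (b) follows.

By the claim, Lemma~\ref{lem:locks} applies to each $R\oplus U'$. Thus
\[
\Pi=\{S_1\oplus\dots\oplus S_k\oplus U'\mid S_i\in\Scal(Q_i),\ U'\in\Ucal\}
\]
consists of $\tau$-tilting pairs of the form described in (a). Let $T'=S_1\oplus\dots\oplus S_k\oplus U'\in\Pi$, and let $X$ be an indecomposable summand of $T'$. If $X\in S_i$, mutate $S_i$ at $X$ in $\Scal(Q_i)$. If $X\in U'$, mutate $R\oplus U'$ at $X$. In either case, let $X'$ be the new summand. Then $(T'/X)\oplus X'$ belongs to $\Pi$, so it is the mutation of $T'$ at $X$. Hence $\Pi$ is closed under mutation, and mutation is computed factor by factor. So is its direction, since the mutation is smaller than $T'$ exactly when $\Hom(X,X'[1])=0$. This proves (a) for the exchange graph.

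For the extended exchange graph, suppose that $T'=\B(V)$. Write $V=V_1\oplus\dots\oplus V_k\oplus V_0$ according to the factors of $T'$. By \ref{F:local} and the previous paragraph, $S_i$ is the Bongartz completion of $V_i$ in $\Scal(Q_i)$, and $R\oplus U'=\B(R\oplus V_0)$. Let $S_i'$ be the co-Bongartz completion of $V_i$ in $\Scal(Q_i)$, and write $\CB(R\oplus V_0)=R\oplus U''$. Then $U''\in\Ucal$. So $S_1'\oplus\dots\oplus S_k'\oplus U''$ lies in $\Pi$, and by \ref{F:local} it equals $\CB(V)$. The case $T'=\CB(V)$ is symmetric. Hence $\Ccal\subseteq\Pi$, which completes (a).

In (c), mutation is computed factor by factor, so the component of each $S_i$ in $\Scal(Q_i)$ is constant along any path in $\Pi$. Lemma~\ref{lem:locks}(c) and the claim now give $\Orb(\Ccal)=\Orb(T)$. By Lemma~\ref{lem:locks}(d), no two of the pairs $T^\delta\in\Pi$ are joined by a path.
\end{proof}

We can now prove the first main result. The numbers in it may be infinite.

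\begin{theorem}\label{thm:bound}
There is an injection from the set of mutation orbits of complete $\tau$-exceptional sequences to the set of components of the exchange graph. In particular, mutation is transitive if the exchange graph is connected.
\end{theorem}

\begin{proof}
As $\Ccal$ runs through the components, the sets $\Orb(\Ccal)$ cover the set of orbits. Each has at most $2^{n/2}$ elements by Proposition~\ref{prop:component}(c) and Lemma~\ref{lem:locks}(a). So those which are maximal under inclusion already cover the set of orbits.

Let $O=\Orb(\Ccal)$ be maximal, and choose $T$ and $k$ as in Proposition~\ref{prop:component}. Then $O=\Orb(T)$ and $|O|\leq2^k$. The pairs $T^\delta$ lie in $2^k$ different components $\Ccal^\delta$. By Lemma~\ref{lem:locks}(b) we have $\Orb(\Ccal^\delta)\supseteq O$, and maximality gives equality. So $O$ injects into the set of components $\Ccal'$ with $\Orb(\Ccal')=O$. These sets of components are disjoint for different $O$, and the theorem follows.
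\end{proof}

For the second main result we need to pass to blocks.

\begin{lemma}\label{lem:product}
The set of mutation orbits of complete $\tau$-exceptional sequences over $\La_1\times\La_2$ is the product of the corresponding sets for $\La_1$ and $\La_2$.
\end{lemma}

\begin{proof}
Since $\tau$ and $J$ are computed factor by factor, the complete sequences over the product are the shuffles of a complete sequence over $\La_1$ with one over $\La_2$. Two neighbouring terms from different factors form a left regular sequence, and by \eqref{eq:regular} mutation exchanges them. For two neighbouring terms from the same factor, the other factor contributes only split Ext-projectives to the relevant torsion classes. So their regularity, mutability and mutation are the same as over their own factor. Hence two shuffles lie in the same orbit if and only if their respective subsequences do.
\end{proof}

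\begin{theorem}\label{thm:extended}
If the extended exchange graph of $\La$ is connected, then the complete $\tau$-exceptional sequences form exactly $2^d$ mutation orbits, where $d$ is the number of blocks of rank two with a disconnected exchange graph. The hypothesis holds if, for each block $\Gamma$, every component of the exchange graph of $\Gamma$ contains $\Gamma$ or $\Gamma[1]$.
\end{theorem}

\begin{proof}
Completions are computed block by block. So the extended exchange graph of $\La$ is connected if and only if that of every block is. This gives the last assertion, since the edge at $0$ joins $\Gamma$ and $\Gamma[1]$. Together with Lemma~\ref{lem:product}, it also allows us to assume that $\La$ is connected.

If $n=2$, then the edge at $0$ is the only additional edge of the extended exchange graph. So the exchange graph has $2^d$ components, and we conclude by \cite[Thm.~0.6]{BHM24}.

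Let $n\neq2$, and apply Proposition~\ref{prop:component} to the extended exchange graph. Suppose that $k\geq1$, and write $\La=Q_1\oplus P$. Applying part (a) to the vertices $\La$ and $\La[1]$ shows that $P$ and $P[1]$ are both separated from $Q_1$. Thus $\Hom(Q_1,P)=0=\Hom(P,Q_1)$. Since $\La$ is connected, $P=0$ and $n=2$, a contradiction. So $k=0$, and by part (b) there is a single orbit.
\end{proof}

\section{Examples and applications}\label{sec:examples}

In this section $K$ is algebraically closed. We first list some classes of algebras covered by our results. Special biserial algebras are understood as in \cite[Def.~2.1]{Asa}. They include Nakayama algebras, string algebras and Brauer graph algebras.

\begin{corollary}\label{cor:classes}
Mutation of complete $\tau$-exceptional sequences is transitive for
\begin{enumerate}
\item gentle and skew-gentle algebras;
\item cluster-tilted algebras;
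\item finite-dimensional Jacobian algebras of non-degenerate potentials on quivers of triangulated surfaces;
\item special biserial algebras without a block of rank two;
\item connected surface rigid algebras, in the sense of \cite{HZZ}, of rank different from two.
\end{enumerate}
\end{corollary}

\begin{proof}
The exchange graph is connected in case (1) by \cite{FGLZ,HZZ}, and in case (2) by \cite[Prop.~3.5]{BMRRT} and \cite[Thm.~4.1]{AIR}. By \cite{Yur20}, it is connected in case (3) unless the surface is closed with exactly one puncture. Theorem~\ref{thm:bound} applies to all these algebras.

For a closed surface of genus $g\geq1$ with one puncture, the algebra is connected of rank $6g-3$, and the only components are those of $\La$ and $\La[1]$ \cite{Yur20}. Every component also contains $\La$ or $\La[1]$ if $\La$ is a connected special biserial algebra \cite[Cor.~6.6]{Asa} or a connected surface rigid algebra \cite[Thm.~A]{HL}. So Theorem~\ref{thm:extended} covers the remaining cases.
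\end{proof}

\begin{example}\label{ex:brauer}
Let $\La$ be the Brauer graph algebra of a graph with one vertex, of multiplicity one, and $n\geq2$ loops. It is connected, symmetric and special biserial, and every entry of its Cartan matrix is $4$. Disconnected exchange graphs of this kind are known, compare \cite[Sec.~6]{Asa} and \cite{HL}, and we include a short argument.

Let $s\colon K_0(\proj\La)\to\mathbb Z$ send each $[P_i]$ to $1$. Let $X$ and $Y$ be indecomposable summands of one $\tau$-tilting pair. As $\La$ is symmetric, $\Hom(X,Y[-1])$ is dual to $\Hom(Y,X[1])=0$. The Euler form therefore gives
\[
\dim\Hom(X,Y)=4\,s([X])\,s([Y]).
\]
So $s$ is nonzero and of constant sign on the summands of a $\tau$-tilting pair. This sign is preserved by mutation, and it distinguishes $\La$ from $\La[1]$. By \cite[Cor.~6.6]{Asa}, the exchange graph thus has exactly two components.

By Theorem~\ref{thm:extended}, there are two mutation orbits if $n=2$, but only one if $n\geq3$. A product of $m$ such algebras of rank at least three has $2^m$ components and a single orbit.
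\end{example}

Finally we construct connected algebras of any rank $n\geq2$ for which mutation is not transitive. For $n\geq3$, Theorem~\ref{thm:extended} shows that this requires a component of the exchange graph containing neither $\La$ nor $\La[1]$. That such components can exist was observed in \cite{Ter}.

Consider the quiver with vertices $1,\dots,n$, loops $x_1,x_2$ at $1$, loops $y_1,y_2$ at $2$, an arrow $m\colon1\to2$, and one arrow $i\to1$ for each $i\geq3$. We compose paths from left to right. Let $\La_n$ be the monomial algebra whose only nonzero paths of length at least two are
\[
x_1m,\quad x_2m,\quad my_1,\quad my_2.
\]
Modules are viewed as representations, so that $\Hom(P_j,P_i)$ has as a basis the nonzero paths from $i$ to $j$.

\begin{proposition}\label{prop:nontransitive}
For $n\geq2$, the algebra $\La_n$ is connected and has a maximal green sequence, but mutation of its complete $\tau$-exceptional sequences is not transitive.
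\end{proposition}

\begin{proof}
Replacing $P_n,\dots,P_3,P_1,P_2$ by their shifts, in this order, gives a descending path from $\La_n$ to $\La_n[1]$ in the exchange graph, that is, a maximal green sequence.

Put $Q=P_1\oplus P_2$. Call an indecomposable $\tau$-rigid pair \emph{central} if it is a complex $P_2^s\to P_1^r$ with $r<2s$ and $s<2r$. The complex $P_2\to P_1$ given by $m$ is central: it is $\tau$-rigid because every nonzero path from $1$ to $2$ begins or ends with $m$. Let $\Sigma$ be the non-empty set of $\tau$-tilting pairs with a central summand. Let $\Omega$ be the set of sequences $\Phi(T)$, where $T$ is an ordering of a member of $\Sigma$.

\smallskip
\emph{Step 1. The members of $\Sigma$ are the pairs $S\oplus P_3[\varepsilon_3]\oplus\dots\oplus P_n[\varepsilon_n]$, where $\varepsilon_i\in\{0,1\}$ and both summands of $S\in\Scal(Q)$ are central.}

Note that $\Scal(Q)$ is the set of $\tau$-tilting pairs of $\La_2$. If $\theta$ is a positive combination of the classes of the summands of a $\tau$-rigid pair $U$, then the $\theta$-semistable modules form the category $J(U)$ \cite{BST,Yur18}. Over $\La_2$, and for $U\neq0$, there is thus at most one $\theta$-stable module. However, the two uniserial modules given by $x_1m$ and $x_2m$ are stable for $[P_1]-2[P_2]$, and the two given by $my_1$ and $my_2$ are stable for $2[P_1]-[P_2]$. Hence neither of these vectors lies in the cone spanned by the summands of any $S\in\Scal(Q)$. It follows that if one summand of $S$ is central, then so is the other.

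For $i\geq3$ we have $\Hom(P_2,P_i)=0$, and $\Hom(P_i,P_j)=0$ for all $j\neq i$. So the listed pairs are $\tau$-tilting. Those containing a given central object $X$ form a finite non-empty set which is closed under mutation at the summands other than $X$. An exchange graph with a finite component is connected \cite[Cor.~2.38]{AIR}. Applying this in $J(X)$, we see that $X$ has no other completions.

\smallskip
\emph{Step 2. If $\Phi(T')\in\Omega$, then $T'$ is an ordering of a member of $\Sigma$.}

Let $\Phi(T')=\Phi(T)$, where $T$ orders a member of $\Sigma$, and let $T_j$ be the rightmost central term of $T$. Varying the shifts $\varepsilon_i$ in $T_{>j}$ does not change $\Phi(T)$. Since $\Psi$ is injective, it produces all $2^{n-j}$ choices of signs for the last $n-j$ terms. We may therefore assume that $T'_{>j}=T_{>j}=:V$.

The Bongartz completion of $V$ is obtained by adding the remaining indecomposable projectives, so $T_j\notin\B(V)$. The module $H^0(T_j)$ is not generated by $P_3\oplus\dots\oplus P_n$, so $T_j\notin\CB(V)$. By \ref{F:E}, the $j$-th term of $\Phi(T)$ is not projective in $J(V)$ and cannot carry a shift. Hence $E_VT'_j=E_VT_j$, and so $T'_j=T_j$ is central.

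\smallskip
\emph{Step 3. The set $\Omega$ is a union of mutation orbits.}

Let $\sigma'=\varphi_j(\sigma)$, and suppose that one of $\sigma,\sigma'$ equals $\Phi(T)$, where $T$ orders a member of $\Sigma$. Put $V=T_{>j+1}$. Both sequences come from ordered pairs ending in $V$. If $V$ has a central term, then both lie in $\Omega$.

Otherwise, $J(V)$ consists of the modules vanishing at those vertices $i\geq3$ which occur in $V$. By Step 1, either one of $T_j,T_{j+1}$ has the form $P_i[\varepsilon_i]$, or $T_j\oplus T_{j+1}\in\Scal(Q)$. In both cases the modules in $J(T_{\geq j})$ all vanish at a further vertex, so this category is not sincere in $J(V)$. A $\tau$-exceptional sequence of length two whose $\tau$-perpendicular category is not sincere is left regular \cite[Prop.~3.13]{BHM24}. By \eqref{eq:regular} and \ref{F:E}, the sequences $\sigma$ and $\sigma'$ therefore come from two orderings of the same $\tau$-tilting pair. This pair lies in $\Sigma$ by Step 2, so again both sequences lie in $\Omega$.

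\smallskip
By Step 2, the sequence $\Phi(P_1,\dots,P_n)$ is not in $\Omega$. Since $\Omega$ is not empty, there are at least two orbits.
\end{proof}

\end{document}
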